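\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}

\title{Free actions on the plane and the orderability of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group acting freely on the plane need not be left-orderable: Promislow's crystallographic group, and more generally every countable torsion-free abelian-by-dihedral group, acts freely by smooth diffeomorphisms. These actions contain elements that reverse orientation. Using braid groups, we prove that this is unavoidable for virtually abelian groups, which are left-orderable as soon as they act freely and preserve orientation. We obtain the same conclusion for groups without non-abelian free subgroups that preserve a foliation.
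\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main theorems}
By a theorem of H\"older, a group acting freely on the line embeds in $(\R,+)$. Much less is known one dimension up. Ker\'ekj\'art\'o's theorem implies that a group acting freely on the plane is torsion-free, and Le Roux \cite{LeR11} asked what the other obstructions are. The natural candidate is orderability. Free abelian groups, free groups and the fundamental groups of closed aspherical surfaces, orientable or not, all act freely on the plane and are all left-orderable. This leads to the following question.

\begin{quote}
\emph{Is every group that acts freely on the plane by homeomorphisms left-orderable?}
\end{quote}

One can ask it for arbitrary homeomorphisms, or only for those preserving orientation. The closest earlier work is \cite{LeR11}, which concerns the second version. There Le Roux analyzes the free actions of the Klein bottle group and deduces that the torsion-free crystallographic group
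\[
\Pi=\langle \alpha,\beta \mid \beta\alpha^2\beta^{-1}=\alpha^{-2},\ \alpha\beta^2\alpha^{-1}=\beta^{-2}\rangle
\]
has no free orientation-preserving action on the plane. This group is not left-orderable. It is Promislow's example of a torsion-free group without the unique product property \cite{Pro88}, and Gardam's counterexample to the unit conjecture \cite{Gar21}.

We answer the first version of the question in the negative, and the second in the affirmative for two classes of groups. \emph{We do not settle the orientation-preserving version in general.}

Our first result is a construction. We write $D_\infty$ for the infinite dihedral group.

\begin{thmintro}\label{thm_construction}
Let $G$ be a countable torsion-free group with an abelian normal subgroup $A$ such that $G/A$ is isomorphic to $\Z$ or to $D_\infty$. Then $G$ acts freely on $\R^2$ by $C^\infty$ diffeomorphisms, preserving a foliation by lines. If $G/A\cong\Z$, the action preserves orientation.
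\end{thmintro}

\begin{corintro}\label{cor_not_orderable}
The group $\Pi$ acts freely on the plane by $C^\infty$ diffeomorphisms. So does the fundamental group of every $3$-manifold obtained by gluing two orientable twisted $I$-bundles over the Klein bottle along their boundaries. In particular, a finitely presented group acting freely on the plane need not be left-orderable, and need not have the unique product property.
\end{corintro}

The next theorem extends Le Roux's obstruction from $\Pi$ to all virtually abelian groups that are not left-orderable, whatever their rank and holonomy. Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups surjects onto $\Z$.

\begin{thmintro}\label{thm_virtually_abelian}
A virtually abelian group acting freely on the plane by orientation-preserving homeomorphisms is locally indicable, and hence left-orderable.
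\end{thmintro}

Thus a virtually abelian group acting freely on the plane has a left-orderable subgroup of index at most two, and Corollary \ref{cor_not_orderable} shows that index two does occur. Theorem \ref{thm_virtually_abelian} also applies to groups that contain no Klein bottle subgroup, which are out of reach of the argument of \cite{LeR11}. It produces torsion-free groups with no free planar action of any kind:

\begin{corintro}\label{cor_no_action}
Let $G$ be a nontrivial torsion-free crystallographic group with finite abelianization and with holonomy of odd order. Then $G$ admits no free action on the plane by homeomorphisms.
\end{corintro}

Such groups exist, for instance with holonomy $(\Z/3)^2$, by work of Hiller--Sah \cite{HS86}.

Finally, for actions that preserve a foliation, as those of Theorem \ref{thm_construction} do, the algebraic hypothesis can be weakened considerably.

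\begin{thmintro}\label{thm_foliated}
Let $G$ be a group without non-abelian free subgroups that acts freely on the plane by orientation-preserving homeomorphisms. If $G$ preserves a nonsingular foliation, then $G$ is left-orderable.
\end{thmintro}

We do not assume here that $G$ preserves an orientation of the leaves.

\subsection{Connections with braids and with bifoliated planes}
A group of planar homeomorphisms that preserves a finite set maps to a braid group modulo its center. Calegari \cite{Cal04} used mapping class groups and the Euler class in this spirit to study actions with a compact invariant set. A free action of an infinite group has no such set. The idea behind Theorem \ref{thm_virtually_abelian} is that a finite subset $F\subset G$ invariant under \emph{conjugation} can be used instead. The sets $Fx$, for $x\in\R^2$, form an invariant family parametrized by a contractible space, and this is enough to produce braids. With two strands, this is essentially the index used by Le Roux, and the last step in the proof of Proposition \ref{prop_integer} parallels his observation that the index of an anti-commuting pair is a half-integer. With more strands, the Nielsen--Thurston classification takes the place of Brouwer theory.

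The actions of Theorem \ref{thm_construction} are assembled from a bi-infinite chain of strips, as are the model actions of the Klein bottle group in \cite{LeR11}. The new point is that, inside a strip, one can interpolate between \emph{any} two faithful actions by translations on the boundary lines. No matching condition is therefore needed to glue the strips together.

Camargo-Rios and Lu \cite{CL24} proved left-orderability for groups acting faithfully on a nonsingular bifoliated plane and preserving the orientations of the foliations. Theorem \ref{thm_foliated} trades one foliation and the hypothesis on the orientation of the leaves for freeness and the absence of free subgroups. For general faithful actions no orderability can be expected, by Hyde's theorem that the group of homeomorphisms of the disc fixing the boundary is not left-orderable \cite{Hyd19}.

\subsection*{Outline}
In Section \ref{sec_construction} we build free actions on a strip and glue them, proving Theorem \ref{thm_construction} and Corollary \ref{cor_not_orderable}. In Section \ref{sec_braids} we associate braid representations to a free action. These are used in Section \ref{sec_virtually_abelian} to prove Theorem \ref{thm_virtually_abelian} and Corollary \ref{cor_no_action}. Section \ref{sec_foliated} contains the proof of Theorem \ref{thm_foliated}.

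\section{Free actions on chains of strips}\label{sec_construction}

\subsection{Background: orderable groups}
A group is \emph{left-orderable} if it has a total order invariant under left multiplication. Subgroups of $\Homeo_+(\R)$ and torsion-free abelian groups are left-orderable, and the class is closed under subgroups and extensions; see \cite{DNR}. We will use the following two results.

\begin{thm}[Burns--Hale \cite{BH72}]\label{thm_BH}
Every locally indicable group is left-orderable.
\end{thm}

\begin{thm}[Morris \cite{Mor06}]\label{thm_morris}
Every amenable left-orderable group is locally indicable.
\end{thm}

By Ker\'ekj\'art\'o's theorem (see \cite{CK94}), a periodic homeomorphism of the sphere is conjugate to an orthogonal map. Applying this to the one-point compactification, one sees that a periodic homeomorphism of the plane has a fixed point. So a group acting freely on the plane is torsion-free.

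\subsection{Actions on a strip}
Let $S=[-1,1]\times\R$, with coordinates $(s,y)$. We call the lines $\{s\}\times\R$ \emph{vertical}.

\begin{lem}\label{lem_strip}
Let $A$ be an abelian group and let $\varphi_+,\varphi_-\colon A\to\R$ be injective homomorphisms. There is a free action of $A$ on $S$ by orientation-preserving $C^\infty$ diffeomorphisms, permuting the vertical lines, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item_boundary} Along $\{\pm1\}\times\R$, each $x\in A$ agrees to infinite order with $(s,y)\mapsto(s,y+\varphi_\pm(x))$.
\item\label{item_flip} Suppose that $A$ has index two in a torsion-free group $K$, that $a\in K\smallsetminus A$, and that $\varphi_-(x)=\varphi_+(axa^{-1})$ for all $x\in A$. Then the formula
\[
a\cdot(s,y)=\bigl(-s,\ y+\tfrac12\varphi_+(a^2)\bigr)
\]
extends the action of $A$ to a free action of $K$.
\end{enumerate}
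\end{lem}

\begin{proof}
Let $\eta_t$ be the flow of the vector field $e^{-1/(1-s^2)}\partial_s$ on $[-1,1]$. This field vanishes to infinite order at $\pm1$, so each $\eta_t$ is a smooth diffeomorphism, infinitely tangent to the identity at $\pm1$. Define $\tau\colon(-1,1)\to\R$ by $\eta_{\tau(s)}(0)=s$. It is an odd, increasing diffeomorphism. Fix a smooth even function $w\colon\R\to\R$ with $w(\tau)=|\tau|$ for $|\tau|\geq1$, and set $\bar y=y-w(\tau)$. Then $(\tau,\bar y)$ identifies the interior of $S$ with $\R^2$.

Let $u=\frac12(\varphi_+-\varphi_-)$ and $v=\frac12(\varphi_++\varphi_-)$, and let $A$ act on the interior of $S$ by
\[
x\cdot(\tau,\bar y)=\bigl(\tau+u(x),\ \bar y+v(x)\bigr).
\]
This action is free, because $u+v=\varphi_+$ is injective. In the original coordinates it reads
\[
x\cdot(s,y)=\bigl(\eta_{u(x)}(s),\ y+v(x)+w(\tau+u(x))-w(\tau)\bigr).
\]
For $s$ close to $\pm1$, the second coordinate is $y+v(x)\pm u(x)=y+\varphi_\pm(x)$. Hence the action extends smoothly to $S$ and satisfies \ref{item_boundary}. It is free on the boundary since $\varphi_+$ and $\varphi_-$ are injective.

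For \ref{item_flip}, write $\sigma(x)=axa^{-1}$. As $a^2\in A$, we have $\sigma^2=\mathrm{id}$ and $\sigma(a^2)=a^2$. Consequently
\[
u\circ\sigma=-u,\qquad v\circ\sigma=v,\qquad u(a^2)=0,\qquad v(a^2)=\varphi_+(a^2).
\]
Since $w$ is even, the proposed map for $a$ is the glide reflection $(\tau,\bar y)\mapsto(-\tau,\bar y+\frac12\varphi_+(a^2))$. The identities above say that it conjugates the action of $x$ to that of $\sigma(x)$, and that its square is the action of $a^2\in A$. These relations define $K$ as an extension of $A$, so we get an action of $K$ on the interior of $S$, and on $S$ by continuity. If $b\in K\smallsetminus A$, then $b^2$ is a nontrivial element of $A$, as $K$ is torsion-free. So $b^2$ has no fixed point, and neither does $b$.
\end{proof}

\subsection{Gluing: Proof of Theorem \ref{thm_construction}}
For a subgroup $H\subset G$ acting on a space $Y$, we write $G\times_HY$ for the quotient of $G\times Y$ by $(gh,p)\sim(g,hp)$. It is a disjoint union of copies of $Y$ indexed by $G/H$. The group $G$ acts on it, and acts freely if $H$ acts freely on $Y$.

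\begin{proof}[Proof of Theorem \ref{thm_construction}]
Since $A$ is countable, abelian and torsion-free, there is an injective homomorphism $\varphi\colon A\to\R$.

Suppose first that $G/A\cong D_\infty$, with generating involutions $r_1,r_2$. Let $K_i\subset G$ be the preimage of $\langle r_i\rangle$, and choose $a_i\in K_i\smallsetminus A$. Apply Lemma \ref{lem_strip} with $\varphi_+=\varphi$ and $\varphi_-(x)=\varphi(a_ixa_i^{-1})$ to get a free action of $K_i$ on a copy $S_i$ of $S$. Set $Y_i=G\times_{K_i}S_i$. The group $K_i$ exchanges the two boundary lines of $S_i$, with stabilizer $A$, and $A$ acts on $\{1\}\times\R$ by the translations $\varphi$. Therefore
\[
G\times_A\R\longrightarrow\partial Y_i,\qquad [g,y]\longmapsto[g,(1,y)]
\]
is a $G$-equivariant homeomorphism for $i=1,2$. Let $P$ be the surface obtained by gluing $Y_1$ to $Y_2$ along these identifications.

The strips of $P$ are indexed by $G/K_1\sqcup G/K_2$, and the gluing lines by $G/A$. Their incidence graph is the Bass--Serre tree of $D_\infty=\langle r_1\rangle*\langle r_2\rangle$, which is a line. So $P$ is a bi-infinite chain of strips, and is homeomorphic to the plane. The group $G$ acts freely on $P$, because it acts freely on $Y_1$ and $Y_2$ and the gluing is an equivariant bijection. It preserves the foliation by vertical lines.

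To see that the action is smooth, consider the line $S_1\cap S_2$. Near it, use the chart given by $(s-1,y)$ on $S_1$ and by $(1-s,y)$ on $S_2$. By Lemma \ref{lem_strip}\ref{item_boundary}, each $x\in A$ is, on both sides of the line, infinitely tangent to the vertical translation by $\varphi(x)$. So the stabilizer $A$ of the line acts smoothly in this chart. The $G$-translates of this chart and of the interiors of $S_1$ and $S_2$ then form a $G$-invariant smooth atlas. A smooth surface homeomorphic to $\R^2$ is diffeomorphic to it, which finishes this case.

Now suppose that $G/A\cong\Z$, and let $t\in G$ project to a generator. Apply Lemma \ref{lem_strip} with $\varphi_+=\varphi$ and $\varphi_-(x)=\varphi(txt^{-1})$. In $G\times_AS$, identify $[g,(1,y)]$ with $[gt,(-1,y)]$. This is well defined, since $\varphi_-(t^{-1}xt)=\varphi_+(x)$ for all $x\in A$, and it is $G$-equivariant. We again get a free action on a bi-infinite chain of strips, which is smooth for the same reason as before. Each right side is glued to a left side by a map preserving $y$, so the standard orientations of the strips define a $G$-invariant orientation.
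\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_not_orderable}]
In $\Pi$, the element $\beta$ inverts $\alpha^2$, so $\beta^2$ commutes with $\alpha^2$. The relations then show that $A=\langle\alpha^2,\beta^2\rangle$ is an abelian normal subgroup, with
\[
\Pi/A=\langle\alpha,\beta\mid\alpha^2=\beta^2=1\rangle\cong D_\infty.
\]
The group $\Pi$ is torsion-free and does not have the unique product property \cite{Pro88}. It acts freely on the plane by Theorem \ref{thm_construction}. Its abelianization is $(\Z/4)^2$ and it is solvable, so it is not left-orderable by Theorem \ref{thm_morris}.

The $3$-manifold groups in the statement are amalgams $K_1*_AK_2$, where $K_1,K_2$ are Klein bottle groups and $A\cong\Z^2$ has index two in each. They are torsion-free, $A$ is normal, and the quotient is $D_\infty$. So Theorem \ref{thm_construction} applies to them as well.
\end{proof}

\begin{rmk}\label{rmk_sol}
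Each $K_i$ acts on $A\otimes\Q$ by a reflection. If the $(-1)$-eigenlines of the two reflections are distinct, then $K_1*_AK_2$ has finite abelianization, and is not left-orderable by Theorem \ref{thm_morris}. This is the case whenever the product of the reflections is a hyperbolic matrix, so we also get counterexamples among the fundamental groups of Sol manifolds.
\end{rmk}

\section{Braids associated to a free action}\label{sec_braids}

From now on, all actions on the plane preserve orientation unless we say otherwise.

\subsection{Background: braid groups}
For $n\geq2$, let $C_n$ be the space of $n$-element subsets of $\R^2$ and let $B_n=\pi_1(C_n)$ be the braid group. The \emph{full twist} $\Delta^2$ is the central pure braid obtained by rotating a configuration once. The quotient $M_n=B_n/\langle\Delta^2\rangle$ is the mapping class group of the plane with $n$ marked points; see \cite{FM12}. Dividing the exponent sum by $n(n-1)$ gives a homomorphism
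\[
\theta\colon B_n\to\Q,\qquad\theta(\Delta^2)=1.
\]

A curve is \emph{essential} if it is simple, closed, and surrounds at least $2$ and at most $n-1$ marked points. A subgroup of $M_n$ is \emph{reducible} if it preserves, up to isotopy, a nonempty finite family of disjoint essential curves. We need three classical facts.

\begin{thm}\label{thm_braid_facts}
For every $n\geq2$, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item\label{item_dehornoy} The group $B_n$ is left-orderable.
\item\label{item_periodic} An element of finite order of $M_n$ that fixes two marked points is trivial.
\item\label{item_ivanov} An infinite, irreducible, virtually abelian subgroup of $M_n$ is virtually cyclic.
\end{enumerate}
\end{thm}

Item \ref{item_dehornoy} is Dehornoy's theorem \cite{Deh94}. For item \ref{item_periodic}, a mapping class of finite order is represented by a periodic homeomorphism, hence by a conjugate of a rotation of the sphere \cite{FM12,CK94}, and this rotation fixes $\infty$ and two further points. For item \ref{item_ivanov}, an infinite irreducible subgroup contains a pseudo-Anosov element, and pseudo-Anosov elements have virtually cyclic centralizers \cite{Iva92}.

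\subsection{Braid representations}
Let $G$ act freely on the plane. By Kneser's theorem \cite{Kne26}, the inclusion of $\mathrm{SO}(2)$ in $\Homeo_+(\R^2)$ is a homotopy equivalence. Let $\widehat G$ be the preimage of $G$ in the universal cover of $\Homeo_+(\R^2)$. Its elements $\hat g$ are the homotopy classes of isotopies from the identity to an element $g\in G$. There is a central extension
\[
1\to\langle z\rangle\to\widehat G\to G\to1,
\]
where $z$ is the loop of rotations, which has infinite order.

\begin{defi}
A \emph{braid representation} is a homomorphism $\rho\colon\widehat G\to B_n$, with $n\geq2$, such that $\rho(z)=\Delta^2$. It descends to a homomorphism $\bar\rho\colon G\to M_n$, and so to an action of $G$ on the $n$ strands. We call $\rho$ \emph{irreducible} if $\bar\rho(G)$ is.
\end{defi}

The next proposition is the only place where the action on the plane enters the proof of Theorem \ref{thm_virtually_abelian}, apart from the absence of torsion.

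\begin{prop}\label{prop_braid}
Let $F\subset G$ be a finite subset with at least two elements, invariant under conjugation. There is a braid representation $\rho_F$ whose strands are indexed by $F$, and for which $G$ acts on the strands by conjugation.
\end{prop}

\begin{proof}
Let $n=|F|$. Since the action is free, the set $Fp=\{fp: f\in F\}$ has exactly $n$ elements for every $p\in\R^2$. So $c(p)=Fp$ defines a continuous map $c\colon\R^2\to C_n$. It is equivariant, because
\[
g\,c(p)=gFp=Fgp=c(gp).
\]
As the plane is simply connected, $c$ lifts to a map $\tilde c$ into the universal cover $\widetilde C_n$. We let the deck group $B_n$ act on $\widetilde C_n$ on the right. By lifting isotopies, $\widehat G$ acts on $\widetilde C_n$ on the left, and the two actions commute.

For $\hat g\in\widehat G$, the maps $\hat g\circ\tilde c$ and $\tilde c\circ g$ are lifts of the same map. Hence there is a unique $\rho_F(\hat g)\in B_n$ such that
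\[
\hat g\,\tilde c(p)=\tilde c(gp)\,\rho_F(\hat g)\qquad\text{for all }p\in\R^2.
\]
For $\hat g,\hat h\in\widehat G$ we get
\[
\hat g\hat h\,\tilde c(p)=\hat g\,\tilde c(hp)\,\rho_F(\hat h)=\tilde c(ghp)\,\rho_F(\hat g)\rho_F(\hat h),
\]
so $\rho_F$ is a homomorphism.

Concretely, fix a base point $p_0$. The braid $\rho_F(\hat g)$ is traced out by first moving $Fp_0$ along the isotopy $\hat g$, which ends at $Fgp_0$, and then following $Fp$ as $p$ travels from $gp_0$ back to $p_0$. For $\hat g=z$ this is the full twist. In general, the strand that starts at $fp_0$ reaches $gfp_0=(gfg^{-1})gp_0$ after the first step, and ends at $(gfg^{-1})p_0$. This is the claimed action on the strands.
\end{proof}

We will want to work with irreducible representations, while keeping track of one given element.

\begin{lem}\label{lem_irreducible}
Suppose that $g\in G$ commutes with a nontrivial element $h$ whose conjugacy class is finite. Then there is an irreducible braid representation in which $g$ fixes two strands.
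\end{lem}

\begin{proof}
Consider the braid representations with the following property:
\begin{itemize}
\item[$(*)$] one strand $e$ is fixed by $G$, the other strands form a single $G$-orbit $O$, and $g$ fixes a strand of $O$.
\end{itemize}
There is at least one, namely $\rho_F$, where $F$ consists of the identity and the conjugates of $h$. Choose such a representation $\rho\colon\widehat G\to B_n$ with $n$ minimal. We show that $\rho$ is irreducible.

Suppose that $\bar\rho(G)$ preserves a nonempty family of disjoint essential curves, which we may take pairwise non-isotopic. The outermost curves of the family bound disjoint discs, which are permuted by $G$. View $B_n$ as the mapping class group, relative to the boundary, of a large disc with $n$ marked points. Collapsing each of the small discs to a marked point defines a homomorphism from their setwise stabilizer in $B_n$ to $B_{n'}$, where $2\leq n'<n$. It takes the twist about the boundary to the twist about the boundary, that is, $\Delta^2$ to $\Delta^2$. Composing with $\rho$, we obtain a braid representation $\rho'$. Its strands are the blocks of a $G$-invariant partition of the strands of $\rho$.

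The block containing $e$ is $G$-invariant. If it contained a strand of $O$, it would contain all $n$ strands, which is impossible because the curves are essential. So $\{e\}$ is a block. The other blocks partition $O$, so $G$ permutes them transitively, and $g$ preserves the one containing its fixed strand. Thus $\rho'$ satisfies $(*)$, contradicting the minimality of $n$.
\end{proof}

\section{Virtually abelian groups}\label{sec_virtually_abelian}

We prove Theorem \ref{thm_virtually_abelian} by contradiction. Until the end of its proof, we fix a nontrivial, finitely generated, virtually abelian group $G$ that acts freely on the plane, preserving orientation, and such that
\begin{equation}\label{eq_no_hom}
\Hom(G,\Q)=0.
\end{equation}
Let $A$ be an abelian normal subgroup of finite index $m$. Since $G$ is torsion-free, $A$ is free abelian of finite positive rank. Every element of $A$ has a finite conjugacy class in $G$, so braid representations exist by Proposition \ref{prop_braid}.

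For any braid representation $\rho$, the homomorphism $\theta\circ\rho\colon\widehat G\to\Q$ takes the value $1$ on $z$. The difference of two such homomorphisms factors through $G$, so it vanishes by \eqref{eq_no_hom}. Therefore
\[
\psi:=\theta\circ\rho
\]
\emph{does not depend on $\rho$}. We exploit this by computing $\psi$ in different representations.

\subsection{The central extension splits}

\begin{lem}\label{lem_sign}
Let $\pi\colon G\to D_\infty$ be a surjective homomorphism. Let $\varepsilon(\gamma)=1$ if $\pi(\gamma)$ is a translation and $\varepsilon(\gamma)=-1$ if it is a reflection. There is a nontrivial $k\in A$ such that $\gamma k\gamma^{-1}=k^{\varepsilon(\gamma)}$ for all $\gamma\in G$.
\end{lem}

\begin{proof}
The subgroup $\pi(A)$ is abelian and of finite index in $D_\infty$, so it is a nontrivial group of translations. In particular $\varepsilon$ is trivial on $A$. Choose $a\in A$ with $\pi(a)\neq1$, and set
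\[
k=\prod_{\delta A\in G/A}\bigl(\delta a\delta^{-1}\bigr)^{\varepsilon(\delta)}.
\]
The factors commute and do not depend on the choice of coset representatives. Each of them is mapped to $\pi(a)$, so $\pi(k)=\pi(a)^m\neq1$. Replacing $\delta$ by $\gamma\delta$ in the product shows that $\gamma k\gamma^{-1}=k^{\varepsilon(\gamma)}$.
\end{proof}

\begin{prop}\label{prop_integer}
The homomorphism $\psi$ takes integer values.
\end{prop}

\begin{proof}
Let $\hat g\in\widehat G$ project to $g\in G$. If $g=1$, then $\hat g$ is a power of $z$ and there is nothing to prove. Otherwise, $g^m$ is a nontrivial element of $A$ that commutes with $g$. Lemma \ref{lem_irreducible} provides an irreducible braid representation $\rho$ in which $g$ fixes two strands.

Suppose first that $\bar\rho(g)$ has finite order. Then it is trivial, by Theorem \ref{thm_braid_facts}\ref{item_periodic}. So $\rho(\hat g)$ is a power of $\Delta^2$, and $\psi(\hat g)\in\Z$.

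Suppose now that $\bar\rho(g)$ has infinite order. By Theorem \ref{thm_braid_facts}\ref{item_ivanov}, the group $\bar\rho(G)$ is infinite and virtually cyclic, so it surjects with finite kernel onto $\Z$ or onto $D_\infty$. The first case is excluded by \eqref{eq_no_hom}. We thus have a surjection $\pi\colon G\to D_\infty$ such that $\pi(g)$ has infinite order, and so is a translation. Let $k$ be given by Lemma \ref{lem_sign}. The set $F=\{k,k^{-1}\}$ has two elements and is invariant under conjugation, and $g$ commutes with $k$. Hence $\rho_F(\hat g)$ is a pure braid on two strands, that is, a power of $\Delta^2\in B_2$. Computing $\psi$ with $\rho_F$, we find again that $\psi(\hat g)\in\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_virtually_abelian}}

\begin{proof}[Proof of Theorem \ref{thm_virtually_abelian}]
If a virtually abelian group acting freely and preserving orientation is not locally indicable, then it has a subgroup $G$ as above. Since $\psi$ is integer-valued and $\psi(z)=1$, the projection $\ker\psi\to G$ is an isomorphism. Let $\iota\colon G\to\widehat G$ be its inverse.

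Let $a\in A$ be nontrivial, and let $F$ consist of the identity and the conjugates of $a$. The group $\rho_F(\iota(G))$ is finitely generated and virtually abelian, and it is left-orderable by Theorem \ref{thm_braid_facts}\ref{item_dehornoy}. If it were nontrivial, it would surject onto $\Z$ by Theorem \ref{thm_morris}, contradicting \eqref{eq_no_hom}. So it is trivial. In particular $G$ acts trivially on the strands of $\rho_F$, which means that $a$ is central in $G$.

Thus $A$ is a central subgroup of index $m$. The transfer homomorphism $G\to A$ is then given by $g\mapsto g^m$. It is nontrivial and $A$ is free abelian, so this contradicts \eqref{eq_no_hom} once more. We conclude that the original group is locally indicable, and it is left-orderable by Theorem \ref{thm_BH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_no_action}]
Let $A$ be the translation subgroup of $G$, written additively, and let $\Phi=G/A$ be the holonomy group. If $\Phi$ fixed a nonzero vector of $A$, there would be a nonzero $\Phi$-invariant homomorphism $A\to\Q$, and it would extend to $G$ by transfer. As $G$ has finite abelianization, we deduce that $\sum_{\phi\in\Phi}\phi(a)=0$ for every $a\in A$.

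Suppose that $G$ acts freely on the plane, and let $\chi\colon G\to\Z/2$ be the orientation character. For $a\in A$ we have
\[
|\Phi|\,\chi(a)=\chi\Bigl(\sum_{\phi\in\Phi}\phi(a)\Bigr)=0.
\]
Since $|\Phi|$ is odd, $\chi$ vanishes on $A$. It then factors through $\Phi$, so it is trivial. The action therefore preserves orientation, and Theorem \ref{thm_virtually_abelian} says that $G$ surjects onto $\Z$, a contradiction.
\end{proof}

\begin{rmk}
Left-orderability is not sufficient for the existence of a free orientation-preserving action. Le Roux \cite{LeR11} shows that the left-orderable group
$\langle a,b,c\mid aba^{-1}=b^{-1},\ bcb^{-1}=c^{-1}\rangle$ has none.
\end{rmk}

\section{Actions preserving a foliation}\label{sec_foliated}

\subsection{Background: the circle at infinity}
We use the following compactification, which goes back to Mather \cite{Mat82} and is stated in this form by Bonatti \cite{Bon23}.

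\begin{thm}\label{thm_circle}
Let $\cF$ be a nonsingular foliation of the plane. The plane can be compactified to a closed disc, by adding a circle $S^1_\cF$, in such a way that:
\begin{enumerate}[label=(\arabic*)]
\item each end of each leaf converges to a point of $S^1_\cF$;
\item\label{item_countable} at most countably many ends of leaves converge to any given point;
\item every homeomorphism preserving $\cF$ extends to a homeomorphism of the disc.
\end{enumerate}
\end{thm}

We also need Margulis' theorem \cite{Mar00}: a group of homeomorphisms of the circle either contains a non-abelian free subgroup or preserves a probability measure.

\subsection{Proof of Theorem \ref{thm_foliated}}

\begin{lem}\label{lem_kernel}
Let $G$ act freely on the plane and preserve $\cF$. The kernel of the induced action on $S^1_\cF$ is torsion-free abelian.
\end{lem}

\begin{proof}
We first note that the two ends of a leaf have distinct limits, and that no two leaves have the same pair of limits. Otherwise, one or two leaves would bound a nonempty open region, saturated by $\cF$, whose closure meets $S^1_\cF$ in at most two points. This region contains uncountably many leaves, all of whose ends converge to these points, contradicting Theorem \ref{thm_circle}\ref{item_countable}.

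It follows that the kernel preserves every leaf together with its orientation. It therefore acts freely on a line, and embeds in $(\R,+)$ by H\"older's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_foliated}]
Let $\cF$ be the invariant foliation. The group $G$ acts on $S^1_\cF$ preserving orientation. By Brouwer's fixed point theorem, each nontrivial $g\in G$ fixes a point of the closed disc, and by freeness this point lies on $S^1_\cF$.

Since $G$ has no non-abelian free subgroup, it preserves a probability measure $\mu$ on $S^1_\cF$. For $g\in G$, each component of the complement of the fixed set of $g$ in $S^1_\cF$ is an interval, tiled by infinitely many disjoint translates of a fundamental domain. Such an interval has measure zero, so $g$ fixes every point of the support of $\mu$. Thus $G$ has a global fixed point on $S^1_\cF$, and its image in $\Homeo_+(S^1_\cF)$ embeds in $\Homeo_+(\R)$. By Lemma \ref{lem_kernel}, $G$ is an extension of two left-orderable groups, and so is left-orderable.
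\end{proof}

\begin{rmk}
The groups of Remark \ref{rmk_sol} are solvable and not left-orderable. By Theorems \ref{thm_construction} and \ref{thm_foliated}, they have free actions on the plane that preserve a foliation, and every such action contains elements reversing orientation. For those that are not virtually abelian, our arguments do not decide whether a free orientation-preserving action without an invariant foliation can exist.
\end{rmk}

\end{document}
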